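\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Eventual self-similarity for reacting random walks\\ with a point source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the molecular model behind the diffusion equation with
nonlinear absorption and a point source. Molecules are produced near the
origin of $\Z^d$, perform random walks and are degraded by the reaction
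$pA\to(p-1)A$. All rates are fixed and arbitrary. For every
$(d,p)\ne(1,2)$ we find the exact decay of the steady state and prove
that the system approaches it in an asymptotically self-similar way,
both in the mean and in a single realization. Below the Serrin exponent
the limit is the ultra-singular solution of Gordon and Muratov, with a
renormalized rate constant. At the Serrin exponent the steady state has
a logarithmic correction and is still independent of the source, while
above it the source is remembered. As an application, we find the
asymptotic probability that the four-dimensional nearest-neighbor voter
model reaches a distant site, which confirms a conjecture of Merle for
this model.
\end{abstract}

\noindent{\bf Key words.} Self-similarity, diffusion-limited reactions,
morphogen gradients, coalescing random walks, voter model.

\noindent{\bf AMS subject classifications.} 60K35, 35C06, 35K57, 82C22, 92C15.

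\section{Introduction}

A developing tissue assigns fates to its cells with the help of
signalling molecules that are made in a small region, diffuse, and are
destroyed along the way. Eldar et al.\ \cite{eldar} observed that the
resulting profile becomes insensitive to the rate of production when
such a molecule, a morphogen, promotes its own degradation. The usual
continuum description of this mechanism is
\begin{equation}\label{eq:pde}
u_t=\Delta u-u^p+a\,\delta(x),\qquad u(\cdot,0)=0 .
\end{equation}
Gordon and Muratov \cite{gm12,gm} proved that the robustness extends to
the transient dynamics. The ratio of $u$ to the steady state tends to a
function of $|x|/\sqrt t$ that does not depend on $a$ and is given by an
\emph{ultra-singular} solution. Their theorem holds for $p<p^*$, where
$p^*=\infty$ if $d\le2$ and $p^*=d/(d-2)$ if $d\ge3$. As they point out,
this leaves out the cubic reaction in three dimensions.

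Equation \eqref{eq:pde} is a mean-field approximation, and it is hard to
trust in this particular regime. Near the source the molecules are
strongly correlated. Far from it there is much less than one molecule
per site, and reactions come from rare encounters, which in low
dimensions occur in long runs. The self-similar profile ties these two
regions together across all intermediate scales. It is therefore not
clear whether robustness and self-similarity are properties of the
molecules or only of the equation.

In this paper we answer this question for the standard stochastic model.
Molecules move on $\Z^d$, jumping to each neighboring site at rate $1$.
Every set of $p\ge2$ molecules at one site reacts at rate
$\lambda\in(0,\infty)$, and a reaction removes one of them. Molecules are
born at $x$ at rate $\alpha(x)$, where $\alpha\ge0$ is finitely
supported and $\alpha(0)>0$. The lattice is empty for $t\le0$. We assume
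only that
\begin{equation}\label{eq:dim}
d(p-1)\ge2,\qquad\text{that is,}\qquad (d,p)\neq(1,2).
\end{equation}
There is no small parameter, and no rate is scaled.

For $p=2$ the decay of the steady state in this type of model was
predicted in the physics literature \cite{crl,krap}. The rigorous theory
has dealt mostly with spatially homogeneous systems. The decay of the
density was found in \cite{bg,arratia} for instantaneous binary
reactions, in \cite{bk,bk2} for non-instantaneous ones with $d\ge3$, and
in \cite{steph} for threshold reactions of order $p\ge3$ with
$d\ge2p+4$. Lee \cite{lee} treated all $p$ by non-rigorous
renormalization. Reaction-diffusion equations for binary reactions were
derived in \cite{ln,hr}, in limits in which the interaction range
shrinks as the number of particles grows.

The closest result with a source is that of Merle \cite{merle}. He
studied the probability that the voter model started from a single
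site ever reaches a distant site $x$. By duality, this is the steady
density of instantaneously coalescing walks fed at the origin. Using
super-Brownian motion, he found its asymptotics for $d=2,3$. He also
found its order for $d\ge5$. For $d=4$ he proved a lower bound of order
$1/(|x|^2\ln|x|)$ and conjectured the matching upper bound. The
corresponding problem for branching random walk was solved in \cite{zhu}.
No such duality is available to us when $p\ge3$.

We first prove a bound on all correlation functions and a law of mass
action with a renormalized constant (Theorem \ref{t:rate}). We then show
that for $p<p^*$ the system converges to the ultra-singular solution
(Theorem \ref{t:sub}), and that for $p\ge p^*$ it is eventually
self-similar with an explicit profile (Theorem \ref{t:crit}). Theorem
\ref{t:voter} proves Merle's conjecture, with the exact constant, for
nearest-neighbor interactions.

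The idea of computing the reaction rate from the configuration a little
earlier is due to van den Berg and Kesten \cite{bk}, and our rate
constant is the lattice form of the one in \cite{lee}. The main
difficulty here is that the neighborhood of the source cannot be
analyzed directly. We control it from above by a probabilistic
Keller--Osserman estimate and from below by comparison with very weak
sources. For $p=p^*$ the absorption accumulates over all scales. There
we derive an asymptotic differential equation for the flux in the
variable $\ln|x|$.

For applications, the conclusion is that molecular noise does not
destroy robustness. The far field is independent of the source exactly
when $p\le p^*$, which includes $d=p=3$. For quadratic degradation in a
planar tissue it is also independent of $\lambda$, and it exceeds the
prediction of \eqref{eq:pde} by a logarithmic factor. Two cases are not
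treated. For $(d,p)=(1,2)$ no deterministic limit is expected. For
$p\ge3$ we do not consider reactions that remove several molecules at
once, since we use a comparison principle.

Section \ref{s:main} contains the notation, some known facts and the
statements. The four theorems are proved in Sections
\ref{s:rate}--\ref{s:voter}, in that order.

\section{Preliminaries and the main results}\label{s:main}

We begin with the continuum objects. Let
$I(x,t)=\int_0^t(4\pi s)^{-d/2}e^{-|x|^2/4s}\,ds$, with $I=0$ for $t\le 0$.
For $d\ge3$ let $\Phi(x)=I(x,\infty)=c_d|x|^{2-d}$, where
$c_d=1/((d-2)|\mathbb S^{d-1}|)$. For $p<p^*$ let
\[
v_\infty(x)=c(p,d)|x|^{-\frac2{p-1}},\qquad
c(p,d)=\Big[\frac2{p-1}\Big(\frac{2p}{p-1}-d\Big)\Big]^{\frac1{p-1}},
\]
which solves $\Delta v=v^p$ for $x\neq0$. We use the following results
for $p<p^*$, from \cite{gm12} if $d=1$ and from \cite{gm} if $d\ge2$.
Problem \eqref{eq:pde} has a distributional solution $u_a$ with
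$0\le u_a\le aI$. There is a smooth decreasing function $\phi_p$ with
$\phi_p(-\infty)=1$ and $\phi_p(+\infty)=0$ such that
\begin{equation}\label{eq:U}
U(x,t)=v_\infty(x)\,\phi_p\big(\ln(|x|/\sqrt t)\big)
\end{equation}
solves $U_t=\Delta U-U^p$ for $x\ne0$, $t>0$. Finally, $u_a\to U$
pointwise as $a\to\infty$. The last statement is the convergence theorem
of those papers, rewritten with the help of the scaling
$u_a(x,t)=\mu^{2/(p-1)}u_1(\mu x,\mu^2t)$, $a=\mu^{2/(p-1)+2-d}$.
We set $U=0$ for $t\le0$.

The lattice Laplacian is also denoted by $\Delta$. Its heat kernel is
$q_t$, and $g_t=\int_0^tq_s\,ds$, $g=g_\infty$. We use the local central
limit theorem and the following standard estimates \cite{ll}:
\[
q_t(x)\le C(1+t+|x|^2)^{-d/2},\qquad
|\partial_tq_t|\le Ct^{-1-d/2},\qquad
\|q_{t-t'}(\cdot-y)-q_t\|_{\ell^1}\le C\Big(\frac{|y|}{\sqrt t}+\frac{t'}t\Big)
\]
for $t\ge1$ (all $t\geq 0$ in the first one) and $0\le t'\le t/2$. If
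$d\ge3$, then $|g_t(x)-I(x,t)|\le C|x|^{1-d}$ for all $t\le\infty$. A walk
travels a distance $t^{1/2+c}$ in time $t$ with a probability smaller
than any power of $t$. Here and below, $c$ and $C$ are positive constants
that may change from line to line.

Define
\begin{equation}\label{eq:kappa}
G(t)=\int_0^t\sum_xq_s(x)^p\,ds,\qquad
\kappa(L)=\frac1{p!\,(\lambda^{-1}+G(L^2))},
\end{equation}
\[
\rho(L)=\big(\kappa(L)L^2\big)^{-\frac1{p-1}},\qquad N(L)=L^d\rho(L).
\]
These will be the effective rate constant, the density and the number of
molecules at scale $L$. We have
$G'(t)\sim p^{-d/2}(4\pi t)^{-d(p-1)/2}$. Hence $\kappa(L)$ decreases to
some $\kappa_\infty>0$ if $d(p-1)>2$, and $\kappa(L)\sim C/\ln L$ if
$d(p-1)=2$. In both cases $\kappa$ is slowly varying,
$\kappa(\sqrt L)\le C\kappa(L)$, and $N(L)$ increases to infinity.

We construct the particle system as follows. Each molecule carries an
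independent random walk, its \emph{free path}, which continues after the
molecule is removed. Each set of $p$ molecules carries an independent
Poisson clock of rate $\lambda$. The set \emph{rings} when its clock has
a point while the $p$ free paths are at one site. If all its members are
still alive, a reaction occurs and the oldest member is removed. Let
$\mathcal F_t$ be the history up to time $t$ and $\eta_t(x)$ the number
of living molecules at $x$. For $\bx=(x_1,\dots,x_n)$ let
$\eta^{(n)}_t(\bx)$ be the number of ordered $n$-tuples of distinct
living molecules at $\bx$. Set
\[
f_n(t,\bx)=\E\eta_t^{(n)}(\bx),\qquad w(x,t)=\E\eta_t(x),\qquad
R(x,t)=\frac\lambda{p!}f_p(t,x,\dots,x),
\]
so that $w_t=\Delta w-R+\alpha$. The system has the following
elementary properties.

\begin{enumerate}
\item[(P1)] The free paths form a Poisson system with density
$b(x,t)=(g_t*\alpha)(x)$. In particular, $f_n(t,\bx)\le\prod_ib(x_i,t)$.

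\item[(P2)] The molecules born after a given time are not affected by
the older ones and form a copy of the system. Hence $w$ and $R$ increase
in $t$. We denote their limits by $v(x)$ and $R(x)$.

\item[(P3)] Let $\eta'$ be a system with the same motion and a larger
source, in which the removal rate at a site with $n$ molecules is at
most $\lambda\binom np$. Then the systems can be coupled so that
$\eta\le\eta'$. Indeed, we let each molecule of $\eta$ jump together with a
molecule of $\eta'$, and we couple the removals at the sites where the
two counts agree (the basic coupling, cf.\ \cite{liggett}).

\item[(P4)] A tuple is created only when one of its members is born.
Hence, if no $x_i$ lies in $\operatorname{supp}\alpha$, then
\[
\partial_tf_n\le\Delta f_n,\qquad
\partial_tf_p\le\Delta f_p-\lambda1_{\{x_1=\dots=x_p\}}f_p,
\]
where $\Delta$ acts on all variables. If some molecules are colored blue
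at time $t_0$, the same inequalities hold for $t>t_0$ for the correlation
functions $f_n'$ of the tuples that are not entirely blue.
\end{enumerate}

Our first result is an a priori bound together with a law of mass
action.

\begin{theorem}\label{t:rate}
Assume \eqref{eq:dim}. The following statements hold uniformly in
$t\in\R$ and over all sources bounded by $\alpha$.

{\rm(i)} For every $n$ we have $f_n(t,\bx)\le C_n\rho(1+\min_i|x_i|)^n$.
Moreover, $R(x,t)\le C\rho(|x|)|x|^{-2}$ for $x\neq0$.

{\rm(ii)} Let $A\subset\R^d\setminus\{0\}$ be a closed annulus centered at
$0$, let $\psi$ be continuous and supported in its interior, and let
$\hat\eta_t=1_{LA}\eta_t$. Let $\Lambda$ be the sum of $\psi(x/L)$ over
the reactions in the time interval $(t,t+\eps L^2]$, where $x$ is the site
of the reaction. Then for $L\ge L_0$
\begin{equation}\label{eq:rate}
\E\Big|\Lambda-\kappa(L)\int_{\eps^2L^2}^{\eps L^2}\sum_x\psi(x/L)\,
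(q_r*\hat\eta_t)(x)^p\,dr\Big|\le C\eps^2N(L).
\end{equation}
Here $\eps\in(0,1)$ is either fixed or, if $d\ge3$, equal to $L^{-\gamma}$
with a sufficiently small fixed $\gamma>0$. The number $L_0$ may depend
on $\eps$ or $\gamma$, but $C$ does not.
\end{theorem}

In particular, the steady density $v$ is finite.

\begin{definition}\label{d:ss}
The system is \emph{eventually self-similar with profile} $\phi$ if
\begin{equation}\label{eq:mean}
\lim_{|x|\to\infty}\ \sup_{t>0}\Big|\frac{w(x,t)}{v(x)}
-\phi\Big(\ln\frac{|x|}{\sqrt t}\Big)\Big|=0
\end{equation}
and, for every $\psi\in C_c(\R^d\setminus\{0\})$,
\begin{equation}\label{eq:lln}
\lim_{t\to\infty}\E\Big|t^{-d/2}\sum_x\psi\Big(\frac x{\sqrt t}\Big)
\frac{\eta_t(x)}{v(x)}-\int_{\R^d}\psi(y)\phi(\ln|y|)\,dy\Big|=0 .
\end{equation}
\end{definition}

The next two theorems are the main results of the paper.

\begin{theorem}\label{t:sub}
Assume \eqref{eq:dim} and $p<p^*$. Then
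\[
v(x)\sim\kappa(|x|)^{-\frac1{p-1}}v_\infty(x)\qquad\text{as }|x|\to\infty,
\]
and the system is eventually self-similar with profile $\phi_p$.
\end{theorem}

For example, for all $\alpha$ and $\lambda$,
\[
v(x)\sim\frac{2\ln|x|}{\pi|x|^2}\quad(d=p=2),\qquad
v(x)\sim\frac1{|x|}\Big(\frac{2\sqrt3}\pi\ln|x|\Big)^{1/2}\quad(d=1,\ p=3).
\]

\begin{theorem}\label{t:crit}
Let $d\ge3$ and $p\ge p^*$. If $p=p^*$, that is, $(d,p)=(3,3)$ or
$(4,2)$, then
\[
v(x)\sim\Big(\frac{(d-2)^2}{2\kappa_\infty\ln|x|}\Big)^{\frac{d-2}2}|x|^{2-d}
\qquad\text{as }|x|\to\infty .
\]
If $p>p^*$, then $v(x)\sim\alpha_*\Phi(x)$ with
$0<\alpha_*<|\alpha|:=\sum_x\alpha(x)$. In both cases the system is
eventually self-similar with profile
$\phi(\zeta)=\Gamma(\frac d2-1,\frac14e^{2\zeta})/\Gamma(\frac d2-1)$, where
$\Gamma(\cdot,\cdot)$ is the upper incomplete Gamma function.
\end{theorem}

For the stationary equation $\Delta v=v^{p^*}$, the logarithmic
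correction goes back to V\'eron \cite{veron}.

\begin{theorem}\label{t:voter}
Let $P(x)$ be the probability that, in the nearest-neighbor voter model
on $\Z^4$, the site $x$ ever holds the opinion initially held by the
origin alone. Let $e_4$ be the probability that the simple random walk
on $\Z^4$ never returns to its starting point. Then
\[
P(x)\sim\frac1{4e_4\,|x|^2\ln|x|}\qquad\text{as }|x|\to\infty .
\]
\end{theorem}

\begin{remark}
The annihilation reaction $2A\to\emptyset$ is covered by the thinning
argument of \cite{arratia}. Take $p=2$ and the source $2\alpha$. Give each
new molecule an independent uniform mark in $\Z/2\Z$, and give the
survivor of a reaction the sum of the two marks. The odd molecules form
the annihilating system with source $\alpha$. Given the unmarked system,
the marks of the living molecules are independent and uniform. Hence
Theorems \ref{t:sub} and \ref{t:crit} carry over, with $v$ equal to half
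the steady density for the source $2\alpha$.
\end{remark}

\section{Proof of Theorem \ref{t:rate}}\label{s:rate}

We first consider $p$ molecules in isolation. Let $\bX$ consist of $p$
independent walks started at $0$, and let $\ell_t$ be the time that it
spends on the diagonal $D=\{x_1=\dots=x_p\}$ up to time $t$. Set
\[
h(t,\by)=\frac\lambda{p!}\E\big[e^{-\lambda\ell_t};\bX_t=\by\big],\qquad
h_j(t)=\sum_{y_1=\dots=y_j}h(t,\by),\qquad H_j(t)=\int_0^th_j(r)\,dr .
\]
Thus $h_1(t)$ is the total mass of $h(t,\cdot)$. By reversibility, a set
of molecules started at $\by$ first rings at site $x$ and time $r$ with
density $p!\,h(r,\by-\bx)$, where $\bx=(x,\dots,x)$.

\begin{lemma}\label{l:pbody}
{\rm(a)} $h_j(t)\le C\kappa(\sqrt t)(1+t)^{-d(j-1)/2}$ for $1\le j\le p$.

{\rm(b)} As $t\to\infty$,
$\|h(t,\cdot)-\kappa(\sqrt t)q_t^{\otimes p}\|_{\ell^1}=o(\kappa(\sqrt t))$.
If $d\ge3$, this norm is $O(t^{-c})$.

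{\rm(c)} If $\tau$ is the first time at which $|\bX|\ge r\ge2$, then
$\E[e^{-\lambda\ell_\tau};\tau\le s]\le C(\kappa(r)s/r^2+1/r)$.
\end{lemma}

\begin{proof}
Taking expectations in
$1-e^{-\lambda\ell_t}=\int_0^t\lambda1_D(\bX_r)e^{-\lambda(\ell_t-\ell_r)}dr$
gives
\[
\frac1{p!}=\frac{h_1(t)}\lambda+\int_0^tG'(r)h_1(t-r)\,dr .
\]
Since $h_1$ decreases, this identity at times $t$ and $2t$ yields
\begin{equation}\label{eq:h1}
1-Ct^{-d(p-1)/2}H_1(t)\le\frac{h_1(t)}{\kappa(\sqrt t)}\le1 .
\end{equation}
The left side is $1-o(1)$, and it is $1-O(t^{-1/2})$ if $d\ge3$. Part (a)
follows from the Markov property at time $t/2$, because $j$ walks
coincide after a further time $t/2$ with probability at most
$(\sup q_{t/2})^{j-1}$.

For (b), take $t'=t/\ln^4t$ if $d\le2$ and $t'=\sqrt t$ if $d\ge3$.
Replacing $\ell_t$ by $\ell_{t'}$ changes $h(t,\cdot)$ by $h_1(t')-h_1(t)$ in
$\ell^1$. The result is $h(t',\cdot)*q_{t-t'}^{\otimes p}$, which lies within
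$C\sqrt{t'/t}$ of $h_1(t')q_t^{\otimes p}$. Now (b) follows from
\eqref{eq:h1} and \eqref{eq:kappa}.

For (c), note that $|\bX|$ reaches $r/2$ before time $r$ with probability
at most $C/r$. If it does not, then $\ell_\tau\ge\ell_r$, and $\tau\le s$
requires the increments after time $r$ to reach $r/2$ within time $s$. This
event is independent of $\ell_r$ and has probability at most $Cs/r^2$.
Finally, $h_1(r)\le\kappa(\sqrt r)\le C\kappa(r)$.
\end{proof}

We record two consequences. First, for $\eps$ as in Theorem
\ref{t:rate} or $\eps=1$, and for large $L$,
\begin{equation}\label{eq:H}
\rho(L)^{p-1}H_1(\eps L^2)\le C\eps,\qquad
\rho(L)^{p-j}H_j(L^2)=o(1)\quad(2\le j\le p-1),
\end{equation}
where the $o(1)$ is $O(L^{-c})$ if $d\ge3$. Indeed,
$H_1(s)\le Cs\kappa(\sqrt s)$. For $j\ge2$ we have $H_j(L^2)\le C\ln L$, unless
$d=1$ and $j=2$. In that case $H_2(L^2)\le CL\kappa(L)$, and the product is
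at most $C/N(L)$.

Second, suppose that $r\geq 2$, that the ball of radius $r+1$ about $x$
contains no source, and that $f_p\le K$ during $[t-r,t]$ whenever all arguments lie in
this ball. Then (P4) and the Feynman--Kac formula, stopped at
$\tau\wedge r$, give
\begin{equation}\label{eq:Rloc}
R(x,t)\le K\big(h_1(r)+C/r\big)\le CK\kappa(r).
\end{equation}

Now consider a family of molecules during a time interval of length
$s$. Call a $p$-subset \emph{active} if it rings during this interval,
whether or not its members are alive. Let $S$ be the number of active
sets and $\Pi$ the number of ordered pairs of distinct active sets that
intersect.

\begin{lemma}\label{l:overlap}
Suppose that at the start of the interval the correlation functions of
the family, of orders $n\le2p-1$, are bounded by $m(y_1)\varrho^{n-1}$.
Let $|m|=\sum_ym(y)$. Then
\[
\E S\le C|m|\varrho^{p-1}H_1(s),\qquad
\E\Pi\le C|m|\varrho^{p-1}H_1(s)\sum_{j=1}^{p-1}\varrho^{p-j}H_j(s).
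\]
\end{lemma}

\begin{proof}
Replace the correlation functions by their bounds. For fixed $y_1$, the
probability that the set started at $\by$ is active, summed over
$y_2,\dots,y_p$, equals $p!H_1(s)$. This proves the first bound.

Consider two sets with $j$ common members, and let $y_1$ be the position
of a member of the set that rings first. At its first ring the $j$
common members are at a single site $x$. The other $p-j$ members of the
second set are independent of the first set, and they are still
distributed according to the counting measure, which is invariant. The
total mass of the event that the second set rings within a further time
$s$ is therefore
\[
p!\int_0^s\sum_{z\in\Z^d}\ \sum_{\by'\in(\Z^d)^{p-j}}
h\big(r,(x,\dots,x,\by')-(z,\dots,z)\big)\,dr=p!H_j(s).
\]
Summing over $j$ gives the second bound.
\end{proof}

The next lemma says that an excess of molecules is removed within a
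diffusion time, whatever the other molecules do.

\begin{lemma}\label{l:thin}
For all $\delta>0$ and $M\ge1$ there are $C_*$ and $L_0$ with the following
property. Let $L\ge L_0$, and suppose that a ball of radius $ML$ contains
$K$ living molecules at time $t$. If $Z$ of them are alive at time
$t+L^2$, then $\E[Z\,|\,\mathcal F_t]\le\delta K+C_*N(L)$.
\end{lemma}

\begin{proof}
All expectations are conditional on $\mathcal F_t$. First take a group of
$K_0=\lfloor\theta N(L)\rfloor$ molecules in a cube of side $L$, with
$\theta\in(0,1)$, and count its active sets in $(t+L^2,t+2L^2]$. At time
$t+L^2$ the free paths satisfy the hypothesis of Lemma \ref{l:overlap} with
$|m|=K_0$ and $\varrho=C\theta\rho(L)$. By \eqref{eq:H},
\[
\E\Pi\le CK_0\theta^{p-1}(\theta^{p-1}+o(1)).
\]
By Lemma \ref{l:pbody}(b) and the local central limit theorem, each
$p$-subset first rings at a given site of the cube, at a time in
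$[t+\frac32L^2,t+2L^2]$, with density at least $c\kappa(L)L^{-dp}$. Hence,
for large $L$,
\[
\E S\ge cK_0^p\kappa(L)L^{2+d-dp}\ge cK_0\theta^{p-1}.
\]
At least $S-\Pi$ active sets meet no other active set. These sets are
disjoint, and each contains a molecule that is dead at time $t+2L^2$. We
fix $\theta$ small. Then for large $L$ the group loses on average at least
$c_0K_0$ molecules, with a constant $c_0\in(0,1)$.

Now choose $k$ with $(1-c_0)^k\le\delta/2$, and divide $[t,t+L^2]$ into $k$
steps of length $2L'^2$, where $L'=L/\sqrt{2k}$. Let $Z_i$ be the number of
the $K$ molecules that are alive after $i$ steps. Choose $M'$ so large
that, at the start of each step, on average at most $\delta K/2$ of the
free paths lie outside the concentric ball of radius $M'L$. Cover this
ball by cubes of side $L'$, and split the survivors in each cube into
groups of size $\lfloor\theta N(L')\rfloor$. At most $C_*N(L)$ molecules are
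left over. Therefore
\[
\E Z_{i+1}\le\E Z_i-c_0\big(\E Z_i-\delta K/2-C_*N(L)\big),
\]
and the lemma follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}(i)]
By (P3) it suffices to consider the source $\alpha$. Let
$\mu_n(x,t)=\E\eta_t(x)^n$. The generator, together with the inequalities
of Young and Jensen, gives
\[
\partial_t\mu_n(x,t)\le C\Big(1+\max_{|y-x|\le1}\mu_n(y,t)\Big)
-c\,\mu_n(x,t)^{1+(p-1)/n}.
\]
By (P1), $\mu_n\to0$ at spatial infinity, locally uniformly in $t$. The
maximum principle shows that $\mu_n$, and hence $f_n$, is bounded.

Fix $T$, and let $\Theta$ be the supremum of $f_n(t,\bx)/\rho(r)^n$ over
$t\le T$ and all $\bx$, where $r=1+\min_i|x_i|$. It is finite by (P1). Take
$t\le T$ and $\bx$ with $r$ large, and put $L=r/(4M)$. Color blue the
molecules alive at time $t-2L^2$ in the balls $B(x_i,ML)$. These balls and their
outer boundaries contain no source, and $f_n\le C\Theta\rho(r)^n$ when all
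arguments lie in them. The function $f_n'$ of (P4) vanishes on
$\prod_iB(x_i,ML)$ at time $t-2L^2$. A walk leaves this set within time
$2L^2$ with probability at most $CM^{-2}$. Hence
\[
f_n'(t,\bx)\le CM^{-2}\Theta\rho(r)^n .
\]
Let $K_i$ be the number of blue molecules initially in the $i$th ball,
and let $Z_i$ of them be alive at time $t-L^2$. The blue tuples contribute
at most $(\sup q_{L^2})^n\,\E(\sum_iZ_i)^n$ to $f_n(t,\bx)$. By Lemma
\ref{l:thin} and Young's inequality,
\[
\E Z_i^n\le\E[K_i^{n-1}Z_i]\le2\delta\,\E K_i^n+C_{\delta,M}N(L)^n .
\]
Moreover, $K_i^n\le C(1+K_i(K_i-1)\cdots(K_i-n+1))$, so that
$\E K_i^n\le C(1+(ML)^{nd}\Theta\rho(r)^n)$. Altogether,
\[
f_n(t,\bx)\le\big(C(M^{-2}+\delta M^{nd})\Theta+C_{\delta,M}\big)\rho(r)^n
\]
for $r\ge r_0(\delta,M)$, with $C$ independent of $\delta$ and $M$. We
choose $M$ large and then $\delta$ small. Since $f_n$ is bounded for
$r<r_0$, we obtain $\Theta\le\Theta/2+C$, with $C$ independent of $T$. This
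proves the bound on $f_n$. The bound on $R$ follows from
\eqref{eq:Rloc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}(ii)]
Write $s=\eps L^2$, $\rho=\rho(L)$ and $N=N(L)$. By (i), $f_n\le C\rho^n$ on
$(LA)^n$ and on its outer boundary. Below, $o(1)$ denotes a quantity that
tends to zero for fixed $\eps$ and is $O(\eps^{-C}L^{-c})$ if $d\ge3$.
In either case it is at most $\eps^2$ for large $L$.

Color blue the molecules alive in $LA$ at time $t$, and consider the blue
sets that are active in $(t,t+s]$. Lemma \ref{l:overlap} and \eqref{eq:H}
give
\begin{equation}\label{eq:SPi}
\E S\le CN,\qquad \E\Pi\le C(\eps^2+o(1))N .
\end{equation}
Let $\tilde\Lambda$ be the sum of $\psi(x/L)$ over the active blue sets, where
$x$ is the site of the first ring after time $t$.

\emph{Step 1: $\Lambda$ is close to $\tilde\Lambda$.} Choose an annulus $A'$ in the
interior of $A$ whose interior contains $\operatorname{supp}\psi$. Let $B_1$
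count the reactions in $LA'$ during $(t,t+s]$ that involve a non-blue
molecule. Let $B_2$ count the blue molecules whose free path visits both
$L\operatorname{supp}\psi$ and the complement of $LA'$ during this interval.

A reaction among blue molecules is the first ring of an active set.
Conversely, suppose that an active set meets no other active set, first
rings in $L\operatorname{supp}\psi$, and causes no reaction. Then one of its
members was removed earlier in a reaction involving a non-blue molecule.
Either this reaction is counted in $B_1$, or the member is counted in
$B_2$. Since such sets are disjoint,
\[
|\Lambda-\tilde\Lambda|\le\|\psi\|_\infty(\Pi+2B_1+B_2).
\]
The fourth moment of a walk gives $\E B_2\le C\eps^2N$. The function $f_p'$
of (P4) vanishes on $(LA)^p$ at time $t$. By the Feynman--Kac formula and
Lemma \ref{l:pbody}(c), for $x\in LA'$ and $0\le r\le s$,
\[
f_p'(t+r,x,\dots,x)\le C\rho^p(\kappa(L)\eps+1/L).
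\]
Since $\kappa(L)L^2\rho^{p-1}=1$, summing over $x$ and integrating in $r$
gives $\E B_1\le C(\eps^2+o(1))N$.

\emph{Step 2: $\tilde\Lambda$ is close to its conditional mean.} Given
$\mathcal F_t$, the terms of $\tilde\Lambda$ that come from disjoint sets are
independent. Hence
$\E\operatorname{Var}(\tilde\Lambda\,|\,\mathcal F_t)\le C\,\E(S+\Pi)\le CN$, and
$\E|\tilde\Lambda-\E[\tilde\Lambda\,|\,\mathcal F_t]|\le C\sqrt N=o(1)N$.

\emph{Step 3: the conditional mean.} We have
\[
\E[\tilde\Lambda\,|\,\mathcal F_t]=\int_0^s\sum_x\psi(x/L)\sum_{\by}
h(r,\by-\bx)\,\hat\eta_t^{(p)}(\by)\,dr,\qquad
\E\hat\eta_t^{(p)}\le C\rho^p .
\]
The times $r\le\eps^2L^2$ contribute at most
$CL^d\rho^pH_1(\eps^2L^2)\le C\eps^2N$ in the mean. For the other times,
Lemma \ref{l:pbody}(b) allows us to replace $h(r,\cdot)$ by
$\kappa(L)q_r^{\otimes p}$, with a mean error $o(1)N$. The inner sum then
becomes $\kappa(L)(q_r*\hat\eta_t)(x)^p$, except that the terms in which a
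molecule is repeated are missing. Their mean is at most
\[
C\kappa(L)\sum_{k=1}^{p-1}\rho^k(\sup q_r)^{p-k}\le
\frac{C\kappa(L)\rho^p}{\eps^dN}.
\]
Their total contribution is again $o(1)N$, which proves \eqref{eq:rate}.
\end{proof}

\section{Proof of Theorem \ref{t:sub}}\label{s:sub}

For each $L$, consider the system with some source $\alpha_L\le\alpha$,
choose a time $t_L\ge0$, and set
\[
u^L_t=\frac1{N(L)}\sum_x\eta_{t_L+L^2t}(x)\,\delta_{x/L},\qquad
w^L(y,t)=\frac{w(Ly,t_L+L^2t)}{\rho(L)} .
\]
Let $\Omega=(\R^d\setminus\{0\})\times\R$.

\begin{lemma}\label{l:limit}
Every sequence $L\to\infty$ has a subsequence along which the following
holds. There is a random function $u$, which is almost surely a
nonnegative classical solution of $u_t=\Delta u-u^p$ in $\Omega$, such
that the functions $t\mapsto\langle u^L_t,\psi\rangle$,
$\psi\in C_c(\R^d\setminus\{0\})$, converge to
$t\mapsto\langle u(\cdot,t),\psi\rangle$ jointly in law in
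$L^1_{\rm loc}(\R)$. Moreover, $w^L\to\E u$ locally uniformly in $\Omega$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\R^d\setminus\{0\})$, let $\Delta_L$ be the rescaled
lattice Laplacian, and let $\Lambda$ be as in Theorem \ref{t:rate}, for the
interval starting at $t_L+L^2t$. For large $L$,
\begin{equation}\label{eq:balance}
\langle u^L_{t+\eps}-u^L_t,\psi\rangle=\int_t^{t+\eps}
\langle u^L_{t'},\Delta_L\psi\rangle\,dt'-\frac\Lambda{N(L)}+\mathcal M,
\end{equation}
where the martingale increment $\mathcal M$ comes from the jumps and
$\E\mathcal M^2\le C\eps/N(L)$. By Theorem \ref{t:rate}(i),
$\E|\Lambda|\le C\eps N(L)$. Hence
\begin{equation}\label{eq:modulus}
\E|\langle u^L_{t+\eps}-u^L_t,\psi\rangle|\le C\sqrt\eps,\qquad0<\eps\le1 .
\end{equation}
Thus $t\mapsto\langle u^L_t,\psi\rangle$ is bounded in the mean in
$W^{1/4,1}_{\rm loc}(\R)$, and so it is tight in $L^1_{\rm loc}(\R)$. We apply
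this to a countable dense family of test functions and use the Skorokhod
representation. Along a subsequence we may then assume that these
functions converge almost surely in $L^1_{\rm loc}$, and that
$u^L_t\to u_t$ vaguely for almost every realization and time.

By Theorem \ref{t:rate}(i), the $n$th moment of any fixed spatial
mollification of $u^L_t$ is at most $C+o(1)$, locally uniformly in
$\R^d\setminus\{0\}$, with $C$ independent of the mollification scale.
By Fatou's lemma the limit has a density $u$, and $\E\iint u^n$ is finite on
compact subsets of $\Omega$ for every $n$.

Insert \eqref{eq:rate} into \eqref{eq:balance} and let $L\to\infty$ with $\eps$
fixed. The local central limit theorem and Fatou's lemma give, for
every bounded interval $\mathcal T$,
\[
\E\int_{\mathcal T}\Big|\langle u_{t+\eps}-u_t,\psi\rangle
-\int_t^{t+\eps}\langle u_{t'},\Delta\psi\rangle\,dt'
+\int_{\eps^2}^\eps\!\int\psi\,\big(e^{r\Delta}(1_Au_t)\big)^p\,dy\,dr\Big|\,dt
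\le C\eps^2 .
\]
We multiply the expression inside the absolute value by $\vartheta(t)/\eps$,
where $\vartheta\in C_c^\infty(\R)$, integrate in $t$, and let $\eps\to0$. Since
$u\in L^p_{\rm loc}$, we obtain almost surely
\[
\iint\big(u\,\vartheta'\psi+u\,\vartheta\Delta\psi-u^p\vartheta\psi\big)\,dy\,dt=0 .
\]
So $u$ is a distributional solution in $\Omega$. It belongs to every
$L^n_{\rm loc}$, and hence it is classical.

Finally, $w^L$ and $(\partial_t-\Delta_L)w^L$ are locally bounded in $\Omega$ by
Theorem \ref{t:rate}(i). The interior estimates for the discrete heat
equation show that the functions $w^L$ are asymptotically equicontinuous.
By uniform integrability their limit is $\E u$.
\end{proof}

The next lemma provides the upper bound.

\begin{lemma}\label{l:max}
Every nonnegative classical solution of $u_t=\Delta u-u^p$ in $\Omega$
satisfies $u\le v_\infty$. If $u=0$ for $t<0$, then $u\le U$.
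\end{lemma}

\begin{proof}
A nonnegative solution in $B(x,r)\times(t-r^2,t]$ satisfies
$u(x,t)\le Cr^{-2/(p-1)}$ (see, e.g., \cite{bf}). Hence
$K=\sup u/v_\infty$ is finite. Rescale and translate in time along a
maximizing sequence. By parabolic compactness we obtain a solution
$\tilde u\le Kv_\infty$ that touches $Kv_\infty$ at a point of $\Omega$. At that
point
\[
0\le(\partial_t-\Delta)(\tilde u-Kv_\infty)=(K-K^p)v_\infty^p,
\]
so $K\le1$. Now let $u=0$ for $t<0$. For $\eps>0$ the function
$(1+\eps)U(x,t+\eps)$ is a supersolution. Since $\phi_p(-\infty)=1$, it
exceeds $v_\infty$ for all $t\ge0$ when $|x|$ is small. Also, $u\to0$ uniformly as
$|x|\to\infty$. The comparison principle gives
$u\le(1+\eps)U(x,t+\eps)$, and we let $\eps\to0$.
\end{proof}

For the lower bound we use a source so weak that the reactions near it
are negligible. Since $p<p^*$, we have $N(L)/L^2\to0$. Hence, for any
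$a>0$, the source $\alpha_L=aN(L)L^{-2}\delta_0$ is bounded by $\alpha$ for large
$L$.

\begin{lemma}\label{l:weak}
For this source and $t_L=0$, we have $w^L\to u_a$ locally uniformly in
$\Omega$.
\end{lemma}

\begin{proof}
Let $u$ be a limit from Lemma \ref{l:limit}. By (P1) and the law of large
numbers for the Poisson system, $0\le u\le aI$ almost surely.

Our assumptions leave only the cases $d\le2$ and $(d,p)=(3,2)$. Fix $T$.
For $t\le TL^2$, $|x|\le 2L$ and $r=1+|x|$, the bound on $q_t$ gives
\[
b(x,t)\le C\rho(L)(L/r)^\theta,
\]
where $\theta=1$ if $d=3$, and $\theta>0$ is arbitrarily small if $d\le2$. In
particular, the mean mass of $u^L$ in a small ball about $0$ is small,
uniformly in $L$. Next we use (P1) and \eqref{eq:Rloc}, or (P1) alone
when $|x|$ is bounded. Since $\kappa$ is slowly varying, there is $\nu<d$
such that for $|x|\le L$
\[
R(x,t)\le C\kappa(r)\rho(L)^p(L/r)^{p\theta}\le C\rho(L)L^{-2}(L/r)^\nu .
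\]
So the expected number of reactions in $\{|x|\le\delta L,\ t\le TL^2\}$ is at
most $C\delta^{d-\nu}N(L)$ for large $L$.

Let $\varphi\in C_c^\infty(\R^{d+1})$, and let $\chi_\delta(y)$ be a smooth cutoff
that equals $1$ near $0$ and is supported in $|y|\le\delta$. Write the
balance \eqref{eq:balance} for the test function $\varphi\chi_\delta$, now including
the births. The martingale term has variance $O(1/N(L))$ for fixed $\delta$.
In the limit we obtain
\[
\E\Big|\iint u\,(\partial_t+\Delta)(\varphi\chi_\delta)\,dy\,dt
+a\int_0^\infty\varphi(0,t)\,dt\Big|\le C\delta^{d-\nu}.
\]
Add the equation for $u$ in $\Omega$, tested with $\varphi(1-\chi_\delta)$, and let
$\delta\to0$. Since $I^p$ is integrable on $\R^d\times(0,T)$, we find that $u$ is
almost surely a distributional solution of \eqref{eq:pde}. By Kato's
inequality, $|u-u_a|$ is a subsolution of the heat equation. It is
integrable on $\R^d\times(0,T)$ for every $T$ and vanishes for $t<0$. Hence
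$u=u_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sub}]
Take the source $\alpha$ and $t_L=0$, and let $u$ be a limit from Lemma
\ref{l:limit}. By Lemma \ref{l:max}, $u\le U$ almost surely. By (P3) and
Lemma \ref{l:weak}, $\E u\ge u_a$ for every $a$, so $\E u\ge U$. Hence $u=U$
almost surely. It follows that $w^L\to U$ locally uniformly in $\Omega$.
Together with \eqref{eq:modulus} and uniform integrability, this also gives
\begin{equation}\label{eq:fixedtime}
\E|\langle u_1^L,\psi\rangle-\langle U(\cdot,1),\psi\rangle|\to0,\qquad
\psi\in C_c(\R^d\setminus\{0\}).
\end{equation}
Applying Lemmas \ref{l:limit} and \ref{l:max} with arbitrary times $t_L$, we
obtain
\[
\limsup_{|x|\to\infty}\ \sup_t\frac{w(x,t)}{\rho(|x|)}\le c(p,d).
\]
Put $L=|x|$. For $t\le TL^2$ the ratio $w(x,t)/\rho(L)$ is uniformly close to
$U(x/L,t/L^2)$. For $t\ge TL^2$ it lies, by (P2), between $U(x/L,T)-o(1)$ and
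$c(p,d)+o(1)$. Letting $T\to\infty$ gives $v(x)\sim c(p,d)\rho(|x|)$ and
\eqref{eq:mean}. In particular, $v(Ly)/\rho(L)\to v_\infty(y)$ locally
uniformly for $y\ne0$, so \eqref{eq:lln} follows from \eqref{eq:fixedtime}.
\end{proof}

\section{Proof of Theorem \ref{t:crit}}\label{s:crit}

In this section $d\ge3$ and $p\ge p^*$, and all upper bounds and error
estimates are uniform over the sources bounded by $\alpha$. By (P1),
\begin{equation}\label{eq:free}
v(x)\le b(x,\infty)\le C|\alpha|(1+|x|)^{2-d},\qquad
R(x)\le C|\alpha|^p(1+|x|)^{-p(d-2)} .
\end{equation}
By (P2), the mean total number $Q(t)=\sum_xw(x,t)$ increases. Since
$Q'(t)=|\alpha|-\sum_xR(x,t)$, the steady flux
\[
J(r)=|\alpha|-\sum_{|x|\le r}R(x)
\]
is nonnegative, and it is nonincreasing. Duhamel's formula and monotone
convergence give $v=g*(\alpha-R)$. Splitting this sum, we find for large
$L=|x|$ that
\begin{equation}\label{eq:vJ}
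|v(x)-J(L/2)\Phi(x)|\le CL^{1-d}\sum_{|y|\le L/2}(1+|y|)(\alpha+R)(y)
+\sum_{|y|>L/2}g(x-y)R(y).
\end{equation}

The key step is to bound the fluctuations of the density in terms of the
flux at a slightly smaller scale. We do this by cutting the source into
independent pieces in time. Below, $\gamma>0$ is small and fixed, the
constants may depend on it, and $\|\cdot\|_n$ is the norm in $L^n$ of the
probability space.

\begin{lemma}\label{l:window}
Let $L/C_0\le|x|\le C_0L$ and $L^{2-\gamma/d}\le s\le L^{2-\gamma/(2d)}$. Then
for all $t$ and all large $L$
\[
\|(q_s*\eta_t)(x)\|_p\le J(L^{1-\gamma})\,I(x,t)+CL^{2-d-c}.
\]
\end{lemma}

\begin{proof}
We first bound $Q$. By (P2), $R(y,t')-R(y,t)$ is, for $t'>t$, the rate at
time $t'$ of the reactions at $y$ that involve a molecule of age at least
$t$. The free paths of such molecules have density at most $Ct^{1-d/2}$.
By (P1) and $(p-1)(d-2)\ge2$,
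\[
R(y)-R(y,t)\le Ct^{1-d/2}(1+|y|)^{-2}.
\]
For $r\ge1$, the sum of the left side over $|y|\le r$ is at most
$\min\{|\alpha|,C(r^2/t)^{(d-2)/2}\}\le Cr/\sqrt t$. Hence
$Q'(t)\le J(r)+Cr/\sqrt t$. With $T=L^{2-\gamma}$ and $r=L^{1-\gamma}$ we get
\begin{equation}\label{eq:Q}
Q(T)/T\le J(L^{1-\gamma})+CL^{-\gamma/2}.
\end{equation}

Let $t>0$, and run the source during the windows $(t-(k+1)T,t-kT]$,
$0\le k<\lceil t/T\rceil$. Allow a molecule to react only during its own
window and only with molecules from that window. By (P3), this system
dominates $\eta$. Hence $(q_s*\eta_t)(x)\le Y=\sum_kY_k$, where the
contributions $Y_k$ of the windows are independent and
\[
\E Y_k=\sum_yw(y,T)\,q_{s+kT}(x-y).
\]
The bound on $\partial_tq_t$ gives
$\sum_kq_{s+kT}(z)\le T^{-1}g_{t+s+T}(z)+Cs^{-d/2}$. Note that
$Ts^{-d/2}\le L^{2-d-\gamma/2}$. By (P1), the mass of $w(\cdot,T)$ outside the
ball $|y|\le L^{1-\gamma/4}$ is smaller than any power of $1/L$. Inside this
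ball, $g_{t+s+T}(x-y)\le I(x,t)+CL^{2-d-c}$. With \eqref{eq:Q} we obtain
\[
\E Y\le J(L^{1-\gamma})I(x,t)+CL^{2-d-c}.
\]

Each $Y_k$ is bounded by the corresponding sum over free paths. This is a
Poisson sum with terms at most $Cs^{-d/2}$ and with mean
$m_k\le CTs^{-d/2}$, and $\sum_km_k\le b(x,\infty)\le CL^{2-d}$. Therefore
\[
\operatorname{Var}Y\le\sum_k\big(m_k^2+Cs^{-d/2}m_k\big)\le CL^{2(2-d)-\gamma/2},
\qquad \|Y\|_{2p}\le CL^{2-d}.
\]
Interpolation gives $\|Y-\E Y\|_p\le CL^{2-d-c}$, and the lemma follows.
\end{proof}

Given $\eta_{t-s}$, the number $\eta_t(x)$ is bounded by a sum of independent
Bernoulli and Poisson variables with total mean
$(q_s*\eta_{t-s})(x)+b(x,s)$. For $L=|x|$ and $s=L^{2-\gamma/d}$, the second
term is smaller than any power of $1/L$. Thus Lemma \ref{l:window} yields
\begin{equation}\label{eq:point}
w(x,t)\le J(L^{1-\gamma})I(x,t)+CL^{2-d-c},\qquad
R(x)\le C\big(J(L^{1-\gamma})+L^{-c}\big)^pL^{-p(d-2)} .
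\end{equation}

We can now determine the flux in the critical case.

\begin{lemma}\label{l:flux}
Let $p=p^*$ and $\beta=\kappa_\infty c_d^{p-1}/(d-2)$. Then
\[
J(L)\sim\big((p-1)\beta\ln L\big)^{-\frac1{p-1}}\qquad\text{as }L\to\infty.
\]
If the source is instead $a(\ln L)^{-1/(p-1)}\delta_0$ with fixed $a>0$, then
$(\ln L)^{1/(p-1)}J(L/2)$ tends to $(a^{1-p}+(p-1)\beta)^{-1/(p-1)}$.
\end{lemma}

\begin{proof}
Fix a smooth radial function $\psi\ge0$ that is supported in
$1\le|y|\le e$ and satisfies $\int_1^e\psi(r)\,dr/r=1$. Write
$\psi_L=\psi(\cdot/L)$, and set
\[
\mathcal D(L)=\sum_x\psi_L(x)R(x),\qquad
\bar v(L)=\frac{\sum_x\psi_L\Phi^{p-1}v}{\sum_x\psi_L\Phi^p}.
\]
Since $p(d-2)=d$, we have $\kappa(L)\sum_x\psi_L\Phi^p=\beta+O(1/L)$, and $N(L)$ is
comparable to $L^2$.

\emph{Step 1: $\bar v$ and $J$.} Let $\Psi=\Phi*(\psi_L\Phi^{p-1})$ be the
convolution in $\R^d$. By Newton's theorem, $\Psi$ is radial, nonincreasing,
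and equal to the constant $\int\psi\Phi^p$ for $r\le L$. Also,
$\Psi(r)\le C(L/r)^{d-2}$. The lattice convolution $g*(\psi_L\Phi^{p-1})$ differs
from $\Psi$ by $O(1/L)$. Since $v=g*(\alpha-R)$ and $\sum R\le|\alpha|$,
\[
\bar v(L)=\frac1{\Psi(0)}\int_L^\infty J(r)\,(-\Psi'(r))\,dr+O(1/L).
\]
Hence, for $0<\gamma\le1$,
\begin{equation}\label{eq:vbar}
J(L^{1+\gamma})-CL^{-\gamma}\le\bar v(L)\le J(L)+C/L .
\end{equation}
By \eqref{eq:free}, a source $a'\delta_0\le\alpha$ has flux at least
$a'-Ca'^p\ln(2+r)$ at radius $r$. By (P3), its $\bar v$ is smaller than
ours. We apply \eqref{eq:vbar} to both systems and take for $a'$ a small
multiple of $(\ln L)^{-1/(p-1)}$. This gives, for the source $\alpha$ and
large $L$,
\begin{equation}\label{eq:Jlow}
J(L)\ge c(\ln L)^{-1/(p-1)} .
\end{equation}

\emph{Step 2: the loss of flux at scale $L$.} Use \eqref{eq:rate} with
$\eps=L^{-\gamma/(2d)}$. Taking expectations and dividing by $\eps L^2$, we
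find that, for $t\to\infty$, $\mathcal D(L)$ is within $C\eps$ of the average
over $r\in[\eps^2L^2,\eps L^2]$ of
\[
\kappa(L)\sum_x\psi_L(x)\,\E(q_r*\hat\eta_t)(x)^p .
\]
By Lemma \ref{l:window}, this is at most $\beta J(L^{1-\gamma})^p+CL^{-c}$. By
the inequalities of Jensen and H\"older, it is at least
\[
\kappa(L)\Big(\sum_x\psi_L\Phi^{p-1}\,q_r*(1_{LA}w(\cdot,t))\Big)^p
\Big(\sum_x\psi_L\Phi^p\Big)^{1-p}.
\]
Convolution with $q_r$ changes $\psi_L\Phi^{p-1}$ by at most $C\eps L^{-2}$, and
$\sum_{LA}v\le CL^2$. So, as $t\to\infty$, the last expression is at least
$\beta\bar v(L)^p-CL^{-c}$. With \eqref{eq:vbar} we conclude that
\begin{equation}\label{eq:D}
\beta J(L^{1+\gamma})^p-CL^{-c}\le\mathcal D(L)\le\beta J(L^{1-\gamma})^p+CL^{-c}.
\end{equation}
Put $\mathcal J(\sigma)=J(e^\sigma)$. The choice of $\psi$ gives
\begin{equation}\label{eq:Dint}
\mathcal J(\sigma_1+1)-\mathcal J(\sigma_2)\le\int_{\sigma_1}^{\sigma_2}
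\mathcal D(e^\sigma)\,d\sigma\le\mathcal J(\sigma_1)-\mathcal J(\sigma_2+1).
\end{equation}

\emph{Step 3: the limit equation.} Take $\sigma_1=\sigma$ and $\sigma_2=2\sigma$
in \eqref{eq:Dint}. By \eqref{eq:D} and \eqref{eq:Jlow},
$\mathcal J(\sigma)\ge c\sigma\mathcal J(4\sigma)^p$ for large $\sigma$. Thus
$z(\sigma)=\sigma^{1/(p-1)}\mathcal J(\sigma)$ satisfies $z(4\sigma)^p\le Cz(\sigma)$,
and so $z$ is bounded.

By Helly's theorem, the nonincreasing functions
$s\mapsto\tau^{1/(p-1)}\mathcal J(\tau s)$ have subsequential limits $j$ as
$\tau\to\infty$. By \eqref{eq:D} and \eqref{eq:Dint}, at continuity points
$0<s_1<s_2$ of $j$,
\[
\beta\int_{s_1}^{s_2}j((1+\gamma)s)^p\,ds\le j(s_1)-j(s_2)\le
\beta\int_{s_1}^{s_2}j((1-\gamma)s)^p\,ds .
\]
Since $\gamma$ is arbitrarily small, $j'=-\beta j^p$. By \eqref{eq:Jlow},
$j(0+)=\infty$. Hence $j(s)=((p-1)\beta s)^{-1/(p-1)}$, which is the first
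claim.

For the source $a\tau^{-1/(p-1)}\delta_0$ with $\tau=\ln L$, the estimates
\eqref{eq:D} and \eqref{eq:Dint} hold with the same constants. Now
$a-Ca^ps\le j(s)\le a$ by \eqref{eq:free}. So $j'=-\beta j^p$ and $j(0+)=a$, which
gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
If $p=p^*$, then Lemma \ref{l:flux} and \eqref{eq:point} give
$R(y)\le C|y|^{-d}(\ln|y|)^{-p/(p-1)}$ for $|y|\ge2$. The right side of
\eqref{eq:vJ} is then $O(L^{2-d}(\ln L)^{-p/(p-1)})$. Hence
$v(x)\sim J(|x|)\Phi(x)$, which is the stated formula because
$p-1=2/(d-2)$.

If $p>p^*$, then $R(y)\le C(1+|y|)^{-d-1}$, and \eqref{eq:vJ} gives
$v/\Phi\to\alpha_*:=J(\infty)<|\alpha|$. For a small source $a\delta_0$ this limit is
at least $a-Ca^p>0$. Hence $\alpha_*>0$ by (P3).

In both cases $v(x)\sim J(|x|)\Phi(x)$, the function $J$ decays more slowly
than any power, and
\begin{equation}\label{eq:slow}
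\lim_{\gamma\to0}\ \lim_{L\to\infty}J(L^{1-\gamma})/J(L)=1 .
\end{equation}
Since $I(x,t)/\Phi(x)=\phi(\ln(|x|/\sqrt t))$, the upper bound in
\eqref{eq:mean} follows from \eqref{eq:point}.

For the lower bound, observe the system at a time $t'\to\infty$. By (P2), the
molecules of age less than $t$ have density $w(\cdot,t)$. The older ones
have density at most $q_t*v$. Thus $w(\cdot,t)\ge v-q_t*v$. Let $L=|x|$. For
$|y|\ge L^{1-\gamma}$ we have $v(y)\le(1+o(1))J(L^{1-\gamma})g(y)$. The other
sites contribute at most $CL^{-d}L^{2-2\gamma}$ to $(q_t*v)(x)$. Since
$q_t*g=g-g_t$, we obtain, uniformly in $t$,
\[
w(x,t)\ge v(x)-(1+o(1))J(L^{1-\gamma})\big(\Phi(x)-I(x,t)\big)-CL^{2-d-c}.
\]
With \eqref{eq:slow} this completes the proof of \eqref{eq:mean}.

Finally, let $t=L^2$, $s=L^{2-\gamma/d}$ and $Y(x)=(q_s*\eta_t)(x)$. Uniformly for
$L/C_0\le|x|\le C_0L$,
\[
\E Y(x)\ge w(x,t+s)-b(x,s)\ge(1-o(1))J(L)I(x,t),
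\]
while $\|Y(x)\|_2\le(1+o(1))J(L^{1-\gamma})I(x,t)$ by Lemma \ref{l:window}. By
\eqref{eq:slow}, the upper limit of $\|Y(x)/(J(L)I(x,t))-1\|_2$ as $L\to\infty$
is arbitrarily small when $\gamma$ is small. For
$\psi\in C_c^\infty(\R^d\setminus\{0\})$, the superharmonicity of $b(\cdot,\infty)$
gives
\[
\E\Big|\sum_x\psi_L(x)\big(Y(x)-\eta_t(x)\big)\Big|
\le s\sum_x|\Delta\psi_L(x)|\,b(x,\infty)\le Cs=o(L^2J(L)).
\]
Hence $L^{-2}J(L)^{-1}\sum_x\psi_L\eta_t\to\int\psi I(\cdot,1)$ in the mean. This
extends to continuous $\psi$ by approximation, and \eqref{eq:lln} follows
because $v(x)\sim J(L)\Phi(x)$ for $|x|$ comparable to $L$.
\end{proof}

\section{Proof of Theorem \ref{t:voter}}\label{s:voter}

Let $d=4$ and $p=2$. We may assume that each voter copies each neighbor
at rate $1$. The site $x$ holds the initial opinion of the origin at some
time $t'\le t$ if and only if one of the backward coalescing walks started
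from $\{x\}\times[0,t]$ ends at the origin (see \cite{liggett,merle}). Reverse
time and exchange $0$ and $x$ by symmetry. Then $P(x)$ is the limit, as
$t\to\infty$, of the probability that $x$ is occupied in the system of
instantaneously coalescing walks in which the origin is kept occupied.

We have $G(\infty)=g(0)/2$ and $g(0)=1/(8e_4)$. Hence
$\kappa_\infty\to8e_4$ as $\lambda\to\infty$. Note also that
$c_4/\beta=2/\kappa_\infty$.

To compare the coalescing system with ours, we divide the molecules into
two classes. A first-class molecule that arrives, by a jump or by birth,
at a site holding another first-class molecule is demoted to the second
class. Every reacting pair then contains a second-class molecule, and we
remove such a molecule instead of the older one. This does not change the law of
$\eta$. The first-class molecules form a system of instantaneously
coalescing walks.

For the upper bound, take $\alpha(y)=1$ for $|y|\le1$ and $\alpha(y)=0$
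otherwise, and also demote every molecule that arrives at the origin.
Away from the origin, the first class is then the system described
above. Thus $P(x)\le v(x)$. By Theorem \ref{t:crit},
$\limsup|x|^2\ln|x|\,P(x)\le2/\kappa_\infty$, and we let $\lambda\to\infty$.

For the lower bound, put $L=|x|$ and take the source $a'\delta_0$ with
$a'=a/\ln L$. The first class is now a coalescing system that is fed at the
origin at Poisson times only. In the graphical construction it is
contained in the system with an occupied origin, so its density at $x$
is at most $P(x)$. By \eqref{eq:free}, \eqref{eq:vJ} and Lemma \ref{l:flux},
the total steady density satisfies
\[
L^2\ln L\;v(x)\to c_4(a^{-1}+\beta)^{-1}.
\]

It remains to bound the density of the second class. By (P1), demotions
occur at $y$ at a rate at most $Ca'^2(1+|y|)^{-4}$, where from now on $C$ is
independent of $\lambda$ and $a$. A demoted molecule shares its site with a
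first-class partner. It is removed at rate at least $\lambda$ until one of the
two jumps, which happens at rate $16$. So it spends a mean time at most
$1/\lambda$ in this state and survives it with probability at most $16/\lambda$.
Afterwards it follows its free path, starting from $y$ or from a neighbor of
$y$. The density of the second class at $x$ is therefore at most
\[
\frac{Ca'^2}\lambda\sum_y(1+|y|)^{-4}(1+|x-y|)^{-2}
\le\frac{Ca^2}{\lambda L^2\ln L}.
\]
Consequently,
\[
\liminf_{|x|\to\infty}|x|^2\ln|x|\,P(x)\ge c_4(a^{-1}+\beta)^{-1}-Ca^2/\lambda .
\]
Letting first $\lambda\to\infty$ and then $a\to\infty$, we obtain the lower bound
$2/(8e_4)$, which completes the proof. \qed

\end{document}
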